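\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\CRD}{C_{\mathrm{RD}}}
\newcommand{\CP}{C_{\mathrm{P}}}

\begin{document}

\title{A Short Proof of the $\frac32$-Approximation for\\ Strategic Facility Location on a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of placing one facility on a circle when $n$ strategic agents report their locations and the goal is to minimize total distance. Chan, Lin, and Wang (2026) proved that the equal mixture of Random Dictator (RD) and Proportional Circle Distance (PCD), with a random agent deleted before PCD when $n$ is even, is a strategyproof $\frac32$-approximation for all $n\ge3$. We give a short, self-contained proof of their theorem that treats both parities at once. The guarantee is the sum of two inequalities involving the expected distance between two independent outputs of PCD. One is the classical negative-type inequality for the circle. The other bounds the expected detour through the facility between two agents who are opposite in the cyclic order. Strategyproofness follows from an explicit formula for an agent's cost.
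\end{abstract}

\section{Introduction}

In strategic facility location, a planner asks agents where they would like a facility to be and then chooses its site without using payments. The planner wants the total distance to the agents to be small, and wants no agent to profit from a false report. This is the standard test case for approximate mechanism design without money~\cite{PT13}. On a circle, it models decisions such as fixing a time of day or placing a server in a ring network.

On lines and trees the two goals are compatible, because a median is both optimal and strategyproof~\cite{AFPT09,Moulin80,PT13}. On a circle they conflict. Schummer and Vohra~\cite{SV02} showed that a deterministic, onto, strategyproof rule must then be a dictatorship, whose approximation ratio grows linearly with the number $n$ of agents.

Work on the circle has therefore turned to randomization. Alon et al.~\cite{AFPT09} showed that \emph{Random Dictator} (RD) has ratio $2-\frac2n$. Meir~\cite{Meir19} introduced \emph{Proportional Circle Distance} (PCD) for odd $n$ and proved it strategyproof. Its ratio is $\frac54$ for $n=3$~\cite{Meir19} and $7-4\sqrt2$ for $n=5$~\cite{FM25}, but tends to $2$ as $n$ grows~\cite{Meir19}. Rogowski and Dziubi\'nski~\cite{RD25} proposed mixing RD and PCD equally. They proved a bound of $\frac74$ for odd $n$ and conjectured $\frac32$. Chan, Lin, and Wang~\cite{CLW26} settled the conjecture and extended the mechanism and the bound to even $n$. They call the resulting mechanism \emph{Mixed RD\&PCD} (MRP).

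\subsection{Our Results}

We give a new proof of the main theorem of~\cite{CLW26}: for every $n\ge3$, MRP is strategyproof, anonymous, neutral, and peaks-only, and has approximation ratio at most $\frac32$.

To our knowledge, the proof in~\cite{CLW26} is the only earlier one. Following~\cite{RD25}, it normalizes the profile around an optimal location and replaces the circle by a line. It expands the resulting costs as quadratic expressions in the gaps between agents, distributes a linear budget over their terms using Cauchy's inequality, and charges the remainder to the difference between the two metrics. Even $n$ requires a second and longer calculation. The argument takes eight lemmas, and strategyproofness is derived from Meir's theorem.

Our proof is organized around one quantity. Let $\CRD$ be the social cost of RD, and let $\CP$ be that of the other component of MRP. Define the \emph{spread} $D$ as the expected distance between two independent outputs of that other component. We show that
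\begin{align}
    \CRD+nD&\le 2\CP, \label{eq:first}\\
    3\CP&\le 3\,\OPT+nD. \label{eq:second}
\end{align}
Adding these gives $\CRD+\CP\le3\,\OPT$, which is the desired bound.

Inequality~\eqref{eq:first} holds for every lottery on the circle, since its slack is the integral of a square. The new ingredient is~\eqref{eq:second}, which we prove by looking at two agents at a time (Lemma~\ref{lem:detour}). The argument needs no auxiliary metric, no expansion of the costs, and no information about where the optimum lies. Parity enters only in the elementary description of the mechanism as a median (Lemma~\ref{lem:cut}). That description also yields strategyproofness in a few lines, so the proof relies on no outside result.

\subsection{Other Related Work}

We first record where our tools come from and then mention other bounds for the circle. The survey~\cite{survey} covers the wider area.

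\paragraph{Techniques.}
The observation that PCD returns the median after a random cut is due to Meir. It appears in an author's note in the arXiv source file of~\cite{Meir19}, which also cautions that a fixed cut may be manipulable. Expressing distance through semicircles is Crofton's formula for the circle, and the negative-type inequality that follows from it is classical; see~\cite{DL97,Lyons13}. Bounding the optimum by pairing agents is the textbook argument for the median on a line. For two facilities, Ma and Peng~\cite{MP26} also analyze a mixture through a dispersion parameter that affects its two components in opposite directions.

\paragraph{Computer-assisted bounds.}
In a separate result, which we do not revisit, Chan et al.~\cite{CLW26} give a lower bound of $1.088187\ldots$ for all randomized strategyproof mechanisms with four agents. For three agents, Rogowski and Dziubi\'nski~\cite{RD26} certify that the best possible ratio lies between $1.0591$ and $1.10747$.

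\section{Preliminaries}\label{sec:model}

Let $G=\mathbb R/\mathbb Z$ be the circle of length $1$, with coordinates in $[0,1)$ increasing clockwise and distance $d(x,y)=\min\{|x-y|,1-|x-y|\}$. Interval notation refers to clockwise arcs, so $(u,v)$ is the open arc from $u$ to $v$. A single point counts as a closed arc of length $0$.

A profile $\mathbf x=(x_1,\ldots,x_n)\in G^n$ lists the agents' reports, which we always count with multiplicity. A randomized mechanism $f$ maps each profile to a distribution on $G$. It is \emph{strategyproof} if
\[
    \E_{Y\sim f(\mathbf x)}[d(x_i,Y)]\le \E_{Y\sim f(x_i',\mathbf x_{-i})}[d(x_i,Y)]
\]
for all profiles $\mathbf x$, agents $i$, and reports $x_i'\in G$. It is \emph{anonymous} if permuting the reports has no effect, \emph{neutral} if it commutes with rotations and reflections of $G$, and \emph{peaks-only} if it always returns a reported point.

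The social cost of a point $y$ is $\SC(\mathbf x,y)=\sum_i d(x_i,y)$, and the social cost of a distribution is the expectation of this sum. We write $\OPT=\OPT(\mathbf x)=\min_y\SC(\mathbf x,y)$. The mechanism $f$ has \emph{approximation ratio} at most $\rho$ if $\SC(\mathbf x,f(\mathbf x))\le\rho\,\OPT(\mathbf x)$ for all $\mathbf x$.

\paragraph{Randomized mechanisms.}
Let $z_1,\ldots,z_n$ be the reports in clockwise order, with indices modulo $n$. Let $g_t\ge0$ be the length of the gap from $z_t$ to $z_{t+1}$, so that $\sum_t g_t=1$. Throughout, $k=\lfloor n/2\rfloor$.

\begin{mechanism}[RD~\cite{AFPT09}]
Return the report of a uniformly random agent.
\end{mechanism}

\begin{mechanism}[PCD~\cite{Meir19}]
For odd $n$, return $z_t$ with probability $g_{t+k}$, for $t=1,\ldots,n$.
\end{mechanism}

\begin{mechanism}[EPCD~\cite{CLW26}]
For even $n$, discard a uniformly random agent and apply PCD to the others.
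\end{mechanism}

\begin{mechanism}[MRP~\cite{CLW26,RD25}]
Toss a fair coin. On heads, run RD. On tails, run PCD if $n$ is odd and EPCD if $n$ is even.
\end{mechanism}

We write $\CRD$ for the social cost of RD and $\CP$ for that of PCD or EPCD, whichever applies. The social cost of MRP is then $\frac12(\CRD+\CP)$.

\section{Upper Bound}\label{sec:upper}

This section proves the following theorem.

\begin{theorem}[Chan, Lin, and Wang~\cite{CLW26}]\label{thm:main}
Let $n\ge3$. On the circle, MRP has approximation ratio at most $\frac32$ and is strategyproof, anonymous, neutral, and peaks-only.
\end{theorem}

We first recall the example from~\cite{CLW26} showing that no smaller constant works for all $n$. It is not used in the proof of the theorem.

\begin{proposition}[Tightness~\cite{CLW26}]
For each $n\ge5$, there is a profile on which MRP has social cost $(\frac32-\frac1n)\OPT>0$.
\end{proposition}

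\begin{proof}
Place one agent at $\frac14$, one at $\frac34$, and the rest at $0$. The first two are antipodal, so the point $0$, with social cost $\frac12$, is optimal. The other two reported points have social cost $\frac n4$, which gives $\CRD=1-\frac1n$. More than half of the agents are at $0$, so PCD and EPCD return $0$ (see Lemma~\ref{lem:cut} below) and $\CP=\frac12$.
\end{proof}

\subsection{Setup}

We need one lemma about the mechanism and one about the metric.

Fix a profile, and call a point \emph{free} if no agent reports it. All but finitely many points are free, and we ignore the others in integrals. For a free point $u$, list the reports in clockwise order starting from $u$. Let $Y_u$ be the middle entry of this list, where a fair coin chooses between the two middle entries if $n$ is even. Thus $Y_u$ is the median after cutting the circle at $u$. For distinct free points $u,v$, define
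\[
    w(u,v)=
    \begin{cases}
        1 & \text{if $(u,v)$ contains more than $n/2$ reports},\\
        \frac12 & \text{if $(u,v)$ contains exactly $n/2$ reports},\\
        0 & \text{otherwise}.
    \end{cases}
\]

\begin{lemma}[Random cut]\label{lem:cut}
The medians $Y_u$ have the following properties.
\begin{itemize}
    \item[(i)] If $U$ is uniform on $G$, then $Y_U$ is distributed as the output of PCD for odd $n$, and of EPCD for even $n$.
    \item[(ii)] If a closed arc $I$ contains more than $n/2$ reports, then $Y_u\in I$ for every free $u\notin I$.
    \item[(iii)] For distinct free points $u,v$, we have $\Pr[Y_u\in(u,v)]=\Pr[Y_v\in(u,v)]=w(u,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $n=2k+1$, the middle entry is $z_t$ when the cut falls in the gap from $z_{t+k}$ to $z_{t+k+1}$, which has probability $g_{t+k}$. For $n=2k$, fix the cut. Discarding one of the first $k$ entries makes entry $k+1$ the median of the rest, and discarding one of the last $k$ makes entry $k$ the median. These two events are equally likely.

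(ii) The reports in $I$ are consecutive in the list. At most $n/2$ entries lie on either side of a middle entry, so a block of more than $n/2$ consecutive entries contains it.

(iii) The reports in $(u,v)$ form a prefix of the list starting from $u$ and a suffix of the list starting from $v$. A prefix or suffix contains every middle entry if it has more than $n/2$ entries, one of the two if it has exactly $n/2$, and none otherwise.
\end{proof}

For $u\in G$, let $H_u=(u,u+\frac12]$ be the semicircle starting at $u$. The next lemma is classical.

\begin{lemma}[Semicircle identity]\label{lem:semicircle}
Let $X,X',Y,Y'$ be independent random points of $G$, with $X'$ distributed as $X$ and $Y'$ as $Y$. Put $p(u)=\Pr[X\in H_u]$ and $q(u)=\Pr[Y\in H_u]$. Then
\begin{gather}
    \E[d(X,Y)]=\int_0^1 p(1-q)\,du, \label{eq:crofton}\\
    \E[d(X,X')]+\E[d(Y,Y')]\le 2\,\E[d(X,Y)]. \label{eq:negative-type}
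\end{gather}
\end{lemma}

\begin{proof}
The sets $\{u:x\in H_u\}$ and $\{u:y\in H_u\}$ are semicircles offset by $d(x,y)$. Hence $\{u:x\in H_u,\ y\notin H_u\}$ has length $d(x,y)$, and taking expectations gives~\eqref{eq:crofton}. Apply this identity to the pairs $(X,Y)$, $(Y,X)$, $(X,X')$, and $(Y,Y')$. The right side of~\eqref{eq:negative-type} minus the left side is then
\[
    \int_0^1\bigl(p(1-q)+q(1-p)-p(1-p)-q(1-q)\bigr)\,du=\int_0^1(p-q)^2\,du\ge0. \qedhere
\]
\end{proof}

From now on, $Y=Y_U$ is the output of PCD or EPCD, $Y'$ is an independent copy, and $q(u)=\Pr[Y\in H_u]$. Since $q(u+\frac12)=1-q(u)$, identity~\eqref{eq:crofton} expresses the spread as
\begin{equation}\label{eq:spread}
    D=\E[d(Y,Y')]=2\int_0^{1/2}q(1-q)\,du .
\end{equation}

\subsection{Approximation Ratio}

The main step bounds the expected detour through the facility between the ends of a short arc that holds a majority.

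\begin{lemma}[Detour bound]\label{lem:detour}
Let $I$ be a closed arc of length $\ell\le\frac12$, with endpoints $a$ and $b$, that contains more than $n/2$ reports. Then
\[
    \E[d(a,Y)+d(Y,b)]\le d(a,b)+\tfrac23D .
\]
\end{lemma}

\begin{proof}
Choose the origin so that $I=[0,\ell]$, and set
\[
    \delta(y)=\tfrac12\bigl(d(0,y)+d(y,\ell)-\ell\bigr),
    \qquad
    \Delta=\E[\delta(Y)].
\]
We must show that $D\ge3\Delta$. The function $\delta$ vanishes on $I$. On $[\ell,\frac12]$, $[\frac12,\frac12+\ell]$, and $[\frac12+\ell,1)$ it equals $y-\ell$, $\frac12-\ell$, and $1-y$, respectively. Thus
\begin{equation}\label{eq:delta}
    \delta(y)=\min\{y-\ell,\ \tfrac12-\ell,\ 1-y\}\qquad\text{for }y\in(\ell,1).
\end{equation}
The same cases show that $\delta(y)$ is the length of $\{u\in(\ell,\frac12):y\in H_u\}$ for every $y\in G$. We now split the integral in~\eqref{eq:spread} at $\ell$ and bound each part from below by a multiple of $\Delta$.

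\medskip
\noindent\emph{The range $\ell<u<\frac12$.}
The description of $\delta$ as a length gives $\int_\ell^{1/2}q\,du=\Delta$. In this range $H_u$ is disjoint from $I$. By Lemma~\ref{lem:cut}(ii), the facility can lie outside $I$ only if the cut lies in $I$, so $q(u)\le\ell$. Therefore
\begin{equation}\label{eq:outer}
    \int_\ell^{1/2}q(1-q)\,du\ge(1-\ell)\Delta .
\end{equation}

\noindent\emph{The range $0<u<\ell$.}
For free $u$, let $h(u)=\E[\delta(Y_u)]$. By Lemma~\ref{lem:cut}(ii), $h$ vanishes outside $I$, so $\int_0^\ell h\,du=\Delta$. We claim that
\begin{equation}\label{eq:sandwich}
    h(u)\le q(u)\le 1-h(u)\qquad\text{for every free }u\in(0,\ell).
\end{equation}
Consider a second free cut $v\in(\ell,1)$. Its median $Y_v$ lies in $I$, and the arcs $H_u$ and $(u,v)$ have the same intersection $(u,\ell]$ with $I$. Together with Lemma~\ref{lem:cut}(iii), this gives
\[
    \Pr[Y_v\in H_u]=\Pr[Y_v\in(u,v)]=\Pr[Y_u\in(u,v)].
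\]
Since $Y$ is the median for a uniformly random cut, keeping only the cuts in $(\ell,1)$ yields
\[
    q(u)\ge\E\int_\ell^1\mathbf 1[Y_u\in(u,v)]\,dv,
    \qquad
    1-q(u)\ge\E\int_\ell^1\mathbf 1[Y_u\notin(u,v)]\,dv .
\]
If $Y_u=y\in(\ell,1)$, the two integrals equal $1-y$ and $y-\ell$, and both are at least $\delta(y)$ by~\eqref{eq:delta}. If $Y_u\in I$, both are at least $\delta(Y_u)=0$. Taking expectations proves~\eqref{eq:sandwich}.

By~\eqref{eq:sandwich} we have $q(1-q)\ge h(1-h)$, and by~\eqref{eq:delta} we have $h\le\frac12-\ell$. Therefore
\begin{equation}\label{eq:inner}
    \int_0^\ell q(1-q)\,du\ge\bigl(\tfrac12+\ell\bigr)\Delta .
\end{equation}
Adding~\eqref{eq:outer} and~\eqref{eq:inner} gives $\frac12D\ge\frac32\Delta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: approximation ratio]
Let $X$ and $X'$ be uniformly random reports, independent of each other and of $Y,Y'$. Then $\CRD=n\,\E[d(X,X')]$ and $\CP=n\,\E[d(X,Y)]$, so~\eqref{eq:negative-type} is inequality~\eqref{eq:first}:
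\[
    \CRD+nD\le2\CP .
\]

For each $t$, the reports $z_t$ and $z_{t+k}$ split the circle into two closed arcs, one through $z_t,\ldots,z_{t+k}$ and one through $z_{t+k},\ldots,z_{t+n}$. Each contains at least $k+1>n/2$ reports, and their lengths sum to $1$. Apply Lemma~\ref{lem:detour} to one of length at most $\frac12$. For an optimal location $o$, the triangle inequality then gives
\[
    \E[d(z_t,Y)+d(z_{t+k},Y)]
    \le d(z_t,z_{t+k})+\tfrac23D
    \le d(z_t,o)+d(z_{t+k},o)+\tfrac23D .
\]
Summing over $t=1,\ldots,n$ counts each agent twice. Hence $2\CP\le2\,\OPT+\frac23nD$, which is inequality~\eqref{eq:second}. Adding~\eqref{eq:first} and~\eqref{eq:second}, we obtain $\frac12(\CRD+\CP)\le\frac32\OPT$.
\end{proof}

The optimum appears only in the last triangle inequality. The same proof therefore gives
\begin{equation}\label{eq:pairing}
    \SC(\mathbf x,\mathrm{MRP}(\mathbf x))\le\tfrac32M,
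    \qquad\text{where}\quad
    M=\frac12\sum_{t=1}^n d(z_t,z_{t+k})\le\OPT .
\end{equation}
The benchmark $M$ can be strictly smaller than the optimum. For three equally spaced agents, $M=\frac12$ and $\OPT=\frac23$.

\subsection{Strategyproofness and Symmetry}

Strategyproofness can be deduced from Meir's theorem for PCD~\cite{Meir19}, as is done in~\cite{CLW26}. To keep the paper self-contained, we derive it from Lemma~\ref{lem:cut}(iii).

\begin{proof}[Proof of Theorem~\ref{thm:main}: remaining properties]
A mixture with fixed weights inherits each of the four properties from its components. RD is plainly anonymous, neutral, and peaks-only. It is strategyproof because a report matters only when its agent is selected, and the truth then costs that agent nothing. The median after a uniform cut is also anonymous and peaks-only. It is neutral because an isometry preserves the uniform distribution and either preserves or reverses each list.

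It remains to show that this median is strategyproof. Put the origin at an agent's true location, and let the reports be arbitrary. Let $s(v)=-1$ for $v\in[0,\frac12)$ and $s(v)=1$ for $v\in[\frac12,1)$. Since $s$ has integral zero, for all $y,u\in[0,1)$ we have
\[
    d(0,y)=\int_y^1s(v)\,dv=\int_0^1s(v)\bigl(\mathbf 1[y<v]-\mathbf 1[y<u]\bigr)\,dv .
\]
Substitute $y=Y_u$. By Lemma~\ref{lem:cut}(iii), the difference of indicators has expectation $w(u,v)$ if $u<v$, and $-w(v,u)$ if $v<u$. Integrating over $u$, and exchanging the names of $u$ and $v$ in the second case, gives
\[
    \E[d(0,Y)]
    =\iint_{0<u<v<1}\bigl(s(v)-s(u)\bigr)\,w(u,v)\,dv\,du
    =2\int_0^{1/2}\!\!\int_{1/2}^1w(u,v)\,dv\,du .
\]
No arc $(u,v)$ in the last integral contains $0$, and $w(u,v)$ is nondecreasing in the number of reports in the arc. Whatever the other agents report, the report $0$ therefore minimizes all these terms simultaneously.
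\end{proof}

\section{Conclusion}

We have derived the $\frac32$ guarantee of Chan, Lin, and Wang from two inequalities that hold for both parities. They also explain why the mixture works. By~\eqref{eq:second}, PCD or EPCD can be far from optimal only if its output has large spread. By~\eqref{eq:first}, that spread is subtracted from the bound on the cost of RD.

The best ratio that a randomized strategyproof mechanism can guarantee for all $n$ remains open, between the bounds $1.088187\ldots$ and $\frac32$ of~\cite{CLW26}. Since~\eqref{eq:first} holds for any lottery, it can be used whenever a mechanism is mixed with RD. It would also be interesting to know whether some strategyproof mechanism beats $\frac32$ against the benchmark $M$ in~\eqref{eq:pairing}.

\end{document}
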